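\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\La}{\varLambda}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title[Substitution tilings with arbitrary expansion]{Substitution tilings with arbitrary expansion and pure point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

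\begin{document}

\begin{abstract}
For every expansive linear map $Q$ of $\R^d$, we construct a primitive, recognizable substitution on a compact alphabet whose expansion is $Q$ and whose tiling dynamical system is strictly ergodic with pure point spectrum. For $d=1$, this extends the range $\lambda>2$ of inflation factors obtained by Frettl\"oh, Garber and Ma\~nibo to the optimal range $\lambda>1$, and it yields pure point diffractive Delone sets with a transcendental inflation symmetry. We also realize every $\lambda>1$ by a primitive substitution with quasicompact substitution operator, and we show that all such substitutions have weakly mixing tiling flows unless $\lambda$ is a Pisot number. An explicit pure point example with inflation factor $\pi/2$ is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A tile substitution enlarges every tile by a linear map $Q$ and cuts the result into new tiles. The map $Q$ is \emph{expansive}, meaning that all its eigenvalues have modulus greater than $1$. If there are finitely many prototiles, number theory restricts both $Q$ and the long-range order of the tilings. The number $|\det Q|$ is an algebraic integer, and finite local complexity imposes further conditions on the eigenvalues \cite{KS}. On the line, the tiling dynamical system has non-trivial eigenvalues only if the inflation factor is a Pisot number \cite{Sol}.

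Frettl\"oh, Garber and Ma\~nibo \cite[Thm.~1.1]{FGM} showed that a compact infinite alphabet allows every real $\lambda>2$ as the inflation factor of a substitution tiling of the line. The present paper removes all remaining restrictions on the expansion, in every dimension, and it removes the restriction on the spectrum at the same time. The terminology is explained in Section~\ref{sec:alph}.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $Q$ be an expansive linear map of $\R^d$. There is a primitive, recognizable tile substitution $\varrho$ with expansion $Q$, on an infinite compact alphabet $\A$, with the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] The tiling dynamical system $(\Omega_\varrho,\R^d)$ is minimal and uniquely ergodic.
\item[\textnormal{(ii)}] It has pure point spectrum with continuous eigenfunctions. Its group of eigenvalues is $\sum_{n\in\Z}(Q^{\mathsf T})^n\Z^d$.
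\item[\textnormal{(iii)}] The control points of every tiling in $\Omega_\varrho$ form a pure point diffractive Delone set. Some tiling in $\Omega_\varrho$ is fixed by $\varrho$, and its Delone set $\La$ satisfies $Q\La\subset\La$.
\end{enumerate}
If $d=1$ and $Q=\lambda>1$, the tiles can be taken to be intervals. Then $\varrho$ is a substitution $\A\to\A^+$ with a natural length function that is unique up to scaling, its inflation factor is $\lambda$, and the subshift $(X_\varrho,\sigma)$ is minimal and uniquely ergodic.
\end{thm}

The range $\lambda>1$ cannot be enlarged, since supertiles do not grow when $\lambda\leq 1$. A special case can be stated without reference to tiles or labels.

\begin{cor}\label{cor:delone}
For every real $\lambda>1$, algebraic or transcendental, there is a pure point diffractive Delone set $\La\subset\R$ with strictly ergodic hull and $\lambda\La\subset\La$.
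\end{cor}

The substitutions in \cite{FGM} have a quasicompact substitution operator. Our second theorem shows that this property is also available for all $\lambda>1$, but that it brings back the Pisot condition.

\begin{thm}\label{thm:qc}
Let $\lambda>1$.
\begin{enumerate}
\item[\textnormal{(i)}] There is a primitive, recognizable, quasicompact substitution on an infinite compact alphabet with inflation factor $\lambda$.
\item[\textnormal{(ii)}] If $\lambda$ is not a Pisot number, then $(\Omega_\varrho,\R)$ is weakly mixing for every primitive quasicompact substitution $\varrho$ with inflation factor $\lambda$.
\end{enumerate}
\end{thm}

Here a \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates, if any, lie in the open unit disc. The following problem is raised in \cite[Secs.~1 and 7]{FGM} for the family $\varrho_\ab$ of substitutions constructed there.

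\begin{ques}
Which conditions on $\lambda$ decide whether the dynamical systems of $\varrho_\ab$ have non-trivial eigenvalues?
\end{ques}

As noted in \cite{FGM}, the usual eigenvalue criterion leads to the Pisot--Vijayaraghavan problem, which asks whether $\xi\lambda^n$ can tend to $0$ modulo $1$ for $\xi\neq0$ and transcendental $\lambda>1$. We avoid that problem by proving a square-summable version of the criterion. This settles the question for measurable eigenvalues of the tiling flow.

\begin{cor}\label{cor:FGM}
The system $(\Omega_{\varrho_\ab},\R)$ is weakly mixing if and only if the inflation factor of $\varrho_\ab$ is not a Pisot number. In particular, all the tiling flows in \textnormal{\cite{FGM}} with transcendental inflation factor are weakly mixing.
\end{cor}

We work in the setting developed by Frank and Sadun \cite{FS} and by Ma\~nibo, Rust and Walton \cite{MRW}, with one difference. For $d\geq2$, those papers take tiles to be topological balls or polytopes. We follow the convention for self-affine tilings \cite{Sol}, where a tile is a compact set equal to the closure of its interior. To our knowledge, \cite{FGM} has so far been the most general result on realizing inflation factors over compact alphabets. Walton \cite{Wal} recently proved that a primitive substitution with a natural length function and an isolated letter is quasicompact, so Theorem~\ref{thm:qc}(ii) applies to all of these. Pisot conditions for finitely many prototiles without finite local complexity are studied by Lee and Solomyak \cite{LS}.

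Several ingredients have earlier sources. Our Delone sets are filled level by level with parts of lattices, as in a Toeplitz sequence; compare the solenoid tiling in \cite{FS}. The passage from nested point sets to tiles adapts Christ's dyadic cubes \cite{Chr}, with a modified parent rule to handle weak expansion. Using points of a dynamical system as letters goes back to Durand, Ormes and Petite \cite{DOP}. Theorem~\ref{thm:qc}(i) is elementary: it combines the classical $\beta$-substitutions \cite{Fab} with the digit sequences and the compactification of \cite{FGM}. The proof of Theorem~\ref{thm:qc}(ii) adapts the conditional expectation argument used by Cortez, Durand, Host and Maass \cite{CDHM} for linearly recurrent systems.

Section~\ref{sec:alph} fixes notation and states the results we quote. In Section~\ref{sec:hier}, we build nested Delone sets over a group rotation and show that the rotation almost surely determines them. Section~\ref{sec:subs} turns these sets into a substitution and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:qc} and Corollary~\ref{cor:FGM} are proved in Section~\ref{sec:qc}, which depends only on Section~\ref{sec:alph}. Section~\ref{sec:ex} gives an explicit example, and Section~\ref{sec:remarks} lists some open problems.

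\section{Substitutions on compact alphabets}\label{sec:alph}

\subsection{Subshifts and the substitution operator}

An \emph{alphabet} is a compact metrizable space $\A$. A \emph{substitution} is a continuous map $\varrho\colon\A\to\A^+=\bigsqcup_{n\geq1}\A^n$. We always assume that the \emph{supertiles} $\varrho^k(a)$ include arbitrarily long words. The subshift $X_\varrho\subset\A^\Z$, with left shift $\sigma$, consists of the sequences whose finite subwords are limits of subwords of supertiles. We call $\varrho$ \emph{primitive} if each non-empty open set $O\subset\A$ admits a $k$ such that every $\varrho^k(a)$ has a letter in $O$.

The \emph{substitution operator} $M$ on $C(\A)$ sends $f$ to the function whose value at $a$ is the sum of $f$ over the letters of $\varrho(a)$, counted with multiplicity. A \emph{natural length function} is a continuous $\ell>0$ with $M\ell=\lambda\ell$, and $\lambda$ is the \emph{inflation factor}. If $\ell$ exists, then $\|M^n\|=\max M^n1$ is comparable to $\lambda^n$, so $\lambda$ is the spectral radius $r(M)$ and $\lambda>1$.

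For primitive $\varrho$, the function $\ell$ is unique up to scaling. Indeed, if $\ell'$ is another one, then for a suitable $t$ the eigenfunction $\ell'-t\ell$ is nonnegative and vanishes at some letter $a$. It then vanishes on the letters of all $\varrho^k(a)$, which are dense.

We call $\varrho$ \emph{quasicompact} if $\|(M/r(M))^k-K\|<1$ for some $k\geq 1$ and some compact operator $K$. A system is \emph{strictly ergodic} if it is minimal and uniquely ergodic.

\begin{thm}[{\cite[Thms.~3.30 and 6.7]{MRW}}]\label{thm:MRW}
A primitive quasicompact substitution has a natural length function, and its subshift is strictly ergodic.
\end{thm}

\subsection{Tile substitutions and their spectra}

\begin{definition}\label{def:tilesub}
A \emph{tile substitution} on $\A$ with expansion $Q$ consists of the following data.
\begin{enumerate}
\item[(a)] Non-empty compact sets $T(a)\subset\R^d$, for $a\in\A$, depending continuously on $a$ in the Hausdorff metric. Each is the closure of its interior and has boundary of volume zero.
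\item[(b)] Finite sets $\varrho(a)\subset\A\times\R^d$, of locally constant cardinality and depending continuously on $a$, such that $QT(a)=\bigcup_{(b,v)\in\varrho(a)}(T(b)+v)$, where the sets on the right have disjoint interiors.
\end{enumerate}
\end{definition}

A \emph{tile} is a pair $(a,t)$, with \emph{type} $a$, \emph{control point} $t$ and support $T(a)+t$. A \emph{tiling} is a set of tiles whose supports cover $\R^d$ and have disjoint interiors. We put $\varrho(a,t)=\{(b,v+Qt):(b,v)\in\varrho(a)\}$ and extend $\varrho$ to sets of tiles. Supertiles and primitivity are defined as above. The space $\Omega_\varrho$ consists of the tilings whose finite subsets are tile-by-tile limits of subsets of translated supertiles. It is mapped into itself by $\varrho$, and $\varrho(\T+t)=\varrho(\T)+Qt$. We call $\varrho$ \emph{recognizable} if it is bijective on $\Omega_\varrho$. For minimal $\Omega_\varrho$, surjectivity is automatic.

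Closed subsets of $\R^d$ and of $\A\times\R^d$ carry the Chabauty--Fell topology, which is compact and metrizable. In it, $F_j\to F$ if every point of $F$ is a limit of points of the $F_j$, and every subsequential limit of such points lies in $F$.

A substitution with a natural length function gives a tile substitution with $T(a)=[0,\ell(a)]$ and $Q=\lambda$. In this case, $\Omega_\varrho$ is the suspension of $X_\varrho$. A tiling is described by a sequence $x\in X_\varrho$ and a number $u\in[0,\ell(x_0))$, where the tile $x_0$ has left endpoint $-u$. The invariant measures of the flow are the normalized products of shift-invariant measures with $\mathrm du$. Thus the flow is strictly ergodic if and only if the subshift is.

Let $\Omega_\varrho$ be uniquely ergodic with measure $\mu$, and write $\e(t)=\exp(2\pi\mathrm it)$. A vector $\alpha\in\R^d$ is an \emph{eigenvalue} if some non-zero $f\in L^2(\mu)$ satisfies $f(\T-t)=\e(\alpha\cdot t)f(\T)$ almost everywhere for each $t$. The spectrum is \emph{pure point} if the eigenfunctions span a dense subspace. The system is \emph{weakly mixing} if $0$ is the only eigenvalue.

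A \emph{Delone set} is a uniformly discrete and relatively dense subset of $\R^d$, and its \emph{hull} is the closure of its translation orbit. It is \emph{pure point diffractive} if the Fourier transform of the autocorrelation of its Dirac comb is a pure point measure.

\begin{thm}[\cite{BL}]\label{thm:BL}
If the hull of a Delone set is uniquely ergodic and has pure point spectrum, then every element of the hull is pure point diffractive.
\end{thm}

\section{Nested Delone sets}\label{sec:hier}

Fix an expansive map $Q$ and put $\Delta=|\det Q|>1$. Choose a Euclidean norm $|\cdot|$ and $q\in(0,1)$ with $|Q^{-1}x|\leq q|x|$ for all $x$. For instance, $|x|^2=\sum_{n\geq0}\|Q^{-n}x\|_2^2$ works. For $d=1$, we use the absolute value and $q=1/\Delta$. The norm at level $n\in\Z$ is $|x|_n=|Q^{-n}x|$, so that
\begin{equation}\label{eq:norms}
|x|_m\leq q^{m-n}|x|_n\qquad\text{for }m\geq n.
\end{equation}
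Let $B(t)=\{x:|x|\leq t\}$, $L=(\Z+\frac12)^d$ and $\delta=\frac12\min\{|v|:0\neq v\in\Z^d\}$. The points of $L$ have norm at least $\delta$ and mutual distances at least $2\delta$. Fix $R_0$ with $L+B(R_0)=\R^d$.

\subsection{A rotation on a compact group}

Let $\iota\colon\R^d\to\prod_{n\in\Z}\R^d/Q^n\Z^d$ be the diagonal homomorphism. It is injective, because $Q^{-n}t\to0$ as $n\to\infty$. Let $G$ be the closure of its image, with Haar probability measure $\nu$. The action $g+t:=g+\iota(t)$ of $\R^d$ on $G$ is strictly ergodic. The characters of $G$ form an orthonormal basis of continuous eigenfunctions. They are restrictions of characters of the product, so the group of eigenvalues is $\sum_n(Q^{\mathsf T})^n\Z^d$.

The formula $(Qg)_{n+1}=Qg_n$ defines an automorphism of $G$ with $Q(g+t)=Qg+Qt$. Each $g\in G$ determines the shifted lattices
\[
L_n(g)=Q^nL+g_n\qquad(n\in\Z),
\]
which satisfy $L_n(g+t)=L_n(g)+t$ and $L_{n+1}(Qg)=QL_n(g)$. We put
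\[
P(g)=\{0\}\cup\bigcup_{n\in\Z}L_n(g),\qquad
\varphi_k(g)=\inf\Bigl\{|x|_k:x\in\bigcup_{m\geq k}L_m(g)\Bigr\}.
\]
The construction depends on a parameter $r\in(0,1)$, which we take so small that $s:=r/(1-q)$ satisfies
\begin{equation}\label{eq:small}
s<\delta\qquad\text{and}\qquad\vol B(s)<1-\Delta^{-1}.
\end{equation}
We call $g\in G$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $\limsup_{k\to\infty}\varphi_k(g)\geq s$, and
\item[(R2)] $|x-y|_n\neq r$ for all $n\in\Z$ and all $x,y\in P(g)$.
\end{enumerate}

\begin{lem}\label{lem:regular}
For every $r$ as in Eq.~\eqref{eq:small}, condition \textnormal{(R1)} holds for $g=0$ and for $\nu$-almost every $g$. For Lebesgue-almost every $r$, the same is true of \textnormal{(R2)}.
\end{lem}

\begin{proof}
If $x\in Q^mL$ and $m\geq k$, then $|x|_k\geq|x|_m\geq\delta$. Hence $\varphi_k(0)\geq\delta>s$ for all $k$.

Each coordinate $g_m$ is uniformly distributed on its torus. So $L_m(g)$ meets $Q^kB(s)$ with probability at most $\Delta^{k-m}\vol B(s)$. Summing over $m\geq k$ gives
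\begin{equation}\label{eq:prob}
\nu\{\varphi_k<s\}\leq\frac{\vol B(s)}{1-\Delta^{-1}}<1 .
\end{equation}
The bound does not depend on $k$. By Fatou's lemma, the set of $g$ with $\varphi_k(g)\geq s$ for infinitely many $k>0$ has positive measure. Condition (R1) is invariant under translations, since $|\varphi_k(g+t)-\varphi_k(g)|\leq|t|_k\to0$. By ergodicity, it holds almost everywhere.

For each fixed $g$, condition (R2) excludes countably many $r$. The last claim follows from Fubini's theorem.
\end{proof}

From now on, $r$ is fixed so that $0$ and almost every $g$ are regular.

\subsection{Hierarchies and their uniqueness}

We pass from level $n+1$ to level $n$ by inserting those points of $L_n(g)$ for which there is room. Allowing both choices at distance exactly $r$ makes this a closed condition.

\begin{definition}\label{def:hier}
A \emph{hierarchy over} $g\in G$ is a sequence $(\La_n)_{n\in\Z}$ of subsets of $\R^d$ such that, for all $n$,
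\begin{enumerate}
\item[(H1)] $|x-y|_n\geq r$ for distinct $x,y\in\La_n$;
\item[(H2)] $\La_{n+1}\subset\La_n\subset\La_{n+1}\cup L_n(g)$;
\item[(H3)] for each $x\in L_n(g)\setminus\La_n$, there is $y\in\La_{n+1}$ with $|x-y|_n\leq r$.
\end{enumerate}
\end{definition}

By (H3), we have
\begin{equation}\label{eq:dense}
\La_n+Q^nB(R_0+r)=\R^d .
\end{equation}
So every $\La_n$ is a Delone set, and $\La_{-\infty}:=\bigcup_n\La_n$ is dense. By (H1) and Eq.~\eqref{eq:norms}, the set $\La_\infty:=\bigcap_n\La_n$ has at most one point. By (H2), a point of $\La_k\setminus\La_\infty$ lies in some $L_m(g)$ with $m\geq k$. Therefore
\begin{equation}\label{eq:phi}
|x|_k\geq\varphi_k(g)\qquad\text{for all }x\in\La_k\setminus\La_\infty .
\end{equation}

\begin{lem}\label{lem:exist}
The pairs $(g,(\La_n)_n)$, with $(\La_n)_n$ a hierarchy over $g$, form a compact space. There is a hierarchy over every $g\in G$.
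\end{lem}

\begin{proof}
The set $L_n(g)$ depends continuously on $g$, and each of (H1)--(H3) passes to Chabauty--Fell limits. This gives compactness. Given $g$ and $k$, put $\La_n=\varnothing$ for $n>k$, and for $n=k,k-1,\ldots$ define
\[
\La_n=\La_{n+1}\cup\{x\in L_n(g):|x-y|_n>r\text{ for all }y\in\La_{n+1}\}.
\]
Since $r<2\delta$ and $|\cdot|_n\geq|\cdot|_{n+1}$, conditions (H1)--(H3) hold for all $n\leq k$. Any limit point as $k\to\infty$ is a hierarchy over $g$.
\end{proof}

The recursion has no top level, so it may have many solutions. The next result is the key step. It shows that a disagreement between two solutions has to be passed down from arbitrarily high levels, and that (R1) interrupts this process.

\begin{prop}\label{prop:unique}
Let $g$ be regular and let $Z$ be $\varnothing$ or $\{0\}$. There is at most one hierarchy over $g$ with $\La_\infty=Z$.
\end{prop}

\begin{proof}
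Let $(\La_n)$ and $(\La_n')$ be two such hierarchies. All their points lie in $P(g)$. Let $S_n$ be the symmetric difference of $\La_n$ and $\La'_n$.

We claim that for each $x\in S_n$ there is $y\in S_{n+1}$ with $|x-y|_n<r$. By symmetry, let $x\in\La_n\setminus\La'_n$. If $x\in\La_{n+1}$, take $y=x$. Otherwise $x\in L_n(g)\setminus\La_n'$, and (H3) and (R2) give $y\in\La'_{n+1}$ with $|x-y|_n<r$. We have $y\neq x$ because $x\notin\La'_n$. Since $x\in\La_n$, condition (H1) shows that $y\notin\La_n$. Hence $y\in S_{n+1}$, as claimed.

Suppose that some $S_n$ contains a point $x_n$. The claim gives points $x_k\in S_k$, for $k\geq n$, with $|x_{k+1}-x_k|_k<r$. By Eq.~\eqref{eq:norms},
\[
|x_k|_k\leq|x_n|_k+\sum_{j=n}^{k-1}q^{k-j}r\leq|x_n|_k+qs .
\]
No $x_k$ lies in $Z$, because $Z\subset\La_k\cap\La_k'$. So Eq.~\eqref{eq:phi} yields $\limsup_k\varphi_k(g)\leq qs<s$, which contradicts (R1).
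\end{proof}

\section{The substitution and its dynamical properties}\label{sec:subs}

\subsection{Parents and tiles}

The \emph{height} of $x\in\La_{-\infty}$ is $\sup\{n:x\in\La_n\}$. We will equip hierarchies with \emph{parent maps} $p_n\colon\La_n\to\La_{n+1}$ that fix $\La_{n+1}$ pointwise. The level-$n$ \emph{ancestor} of $x\in\La_{-\infty}$ is $\hat p_n(x)=p_{n-1}\circ\dots\circ p_m(x)$, for any $m\leq n$ with $x\in\La_m$. For $z\in\La_n$, we define
\[
T_n(z)=\overline{\{x\in\La_{-\infty}:\hat p_n(x)=z\}} .
\]

If $d=1$ and $Q=\lambda>1$, we use the \emph{interval rule} $p_n(x)=\max\bigl(\La_{n+1}\cap(-\infty,x]\bigr)$. Then $T_n(z)$ is the closed interval from $z$ to the next point of $\La_n$.

In all other cases we use the following \emph{general rule}. Put $R=R_0+2$. Choose $A>1+R/(1-q)$ and $\eta\in B(1)$ such that $g=0$ and almost every $g$ satisfy
\begin{enumerate}
\item[(R3)] $|x-z|_n\neq A$ and $|x+Q^n\eta-z|_n\neq|x+Q^n\eta-z'|_n$ for all $n\in\Z$ and all $x,z,z'\in P(g)$ with $z\neq z'$.
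\end{enumerate}
This is possible by Fubini's theorem, since a fixed $g$ excludes countably many values of $A$ and countably many hyperplanes for $\eta$. Then fix an integer $J\geq1$ with $2Aq^J<r$. For $x\in\La_n\setminus\La_{n+1}$, we require one of the following.
\begin{enumerate}
\item[(P1)] $p_n(x)\in\La_{n+J}$ and $|x-p_n(x)|_n\leq A$.
\item[(P2)] $|x-z|_n\geq A$ for all $z\in\La_{n+J}$, and $p_n(x)$ is a point of $\La_{n+1}$ closest to $x+Q^{n+1}\eta$ in the norm $|\cdot|_{n+1}$.
\end{enumerate}
One of these can always be met. At most one point qualifies in (P1), because distinct points of $\La_{n+J}$ have $|\cdot|_n$-distance at least $rq^{-J}>2A$. The vector $\eta$ breaks ties, while (P1) keeps tiles from collapsing when $Q$ expands weakly.

Let $Y$ be the set of all triples $y=(g,(\La_n),(p_n))$ that obey the relevant rule. We topologize parent maps by their graphs, and we write $\La_n(y)$ when the dependence on $y$ matters. Translations act on $Y$. The map $Q$ acts as a homeomorphism, by applying $Q$ to all points and raising all levels by one. Thus
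\[
\La_{n+1}(Qy)=Q\La_n(y),\qquad Q(y+t)=Qy+Qt .
\]
Let $G_0$ be the Borel set of regular $g$, which for the general rule we also require to satisfy (R3). It contains $0$ and has full measure.

\begin{lem}\label{lem:Y}
The space $Y$ is compact and projects onto $G$. For $g\in G_0$ and $Z\in\{\varnothing,\{0\}\}$, at most one element of $Y$ over $g$ has $\La_\infty=Z$.
\end{lem}

\begin{proof}
Consider a sequence $y^j$ in $Y$ whose hierarchies and graphs converge. Let $x$ be a level-$n$ point of the limit hierarchy. By (H1), it is the limit of points $x^j\in\La_n(y^j)$, which are unique for large $j$. Their parents stay bounded. So the limit graph is the graph of a map, and
\begin{equation}\label{eq:cont}
p_n(x)=\lim_j p_n^j(x^j).
\end{equation}
Again by (H1), $x\in\La_{n+1}$ if and only if $x^j\in\La_{n+1}(y^j)$ for large $j$. It follows that the interval rule and each of (P1) and (P2) pass to the limit. Now Lemma~\ref{lem:exist} gives the first assertion. The second follows from Proposition~\ref{prop:unique}, since the hierarchy determines the parent maps under the interval rule, and by (R3) also under the general rule.
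\end{proof}

For the general rule, Eqs.~\eqref{eq:norms} and \eqref{eq:dense} give two bounds. In both cases (P1) and (P2),
\begin{equation}\label{eq:step}
|x-p_n(x)|_{n+1}\leq A,\qquad\text{and}\qquad|x-p_n(x)|_h\leq R\ \text{ if $p_n(x)$ has finite height }h .
\end{equation}
For the second bound in case (P1), note that $h\geq n+J$ and $Aq^J<R$. Summing the first bound over the levels gives
\begin{equation}\label{eq:anc}
|x-\hat p_n(x)|_n\leq D:=A/(1-q)\qquad\text{for all }x\in\La_{-\infty}.
\end{equation}
Fix an integer $N>J$ with $Dq^{N-J}<r/2$, and let $U=\{v:|v|_{-N}<r/2\}$.

\begin{lem}\label{lem:core}
Under the general rule, if $z\in\La_n$ and $x\in\La_{-\infty}\cap(z+Q^nU)$, then $\hat p_n(x)=z$.
\end{lem}

\begin{proof}
After applying $Q^{-n}$, we may assume that $n=0$. Let $x=x_0,x_1,\ldots$ be the distinct successive ancestors of $x$, with heights $h_0<h_1<\cdots$. Let $j$ be the first index with $h_j>-J$. It suffices to show that $x_j=z$. Both points lie in $\La_{-J}$, and $|x-z|_{-J}<r/2$. So (H1) settles the case $j=0$. Now let $j\geq1$ and put $h=h_{j-1}\leq-J$.

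Suppose that $h<-N$. Since $x_j=\hat p_{h+1}(x)$, Eq.~\eqref{eq:anc} gives $|x-x_j|_{-J}\leq Dq^{N-J}<r/2$. Again (H1) shows that $x_j=z$.

Suppose that $h\geq-N$. Then $|x-z|_h<1$, and the second bound in Eq.~\eqref{eq:step} gives
\[
|x_{j-1}-z|_h<1+\sum_{i=1}^{j-1}q^{h-h_i}R\leq1+\frac R{1-q}<A .
\]
As $z\in\La_0\subset\La_{h+J}$, case (P2) is impossible for $x_{j-1}$. So its parent $x_j$ is the unique point allowed by (P1), namely $z$.
\end{proof}

\begin{prop}\label{prop:tiles}
For either rule and every $y\in Y$, the following hold.
\begin{enumerate}
\item[\textnormal{(i)}] The sets $T_n(z)$, for $z\in\La_n$, cover $\R^d$ and have disjoint interiors. Each is the closure of its interior and has boundary of volume zero.
\item[\textnormal{(ii)}] $T_{n+1}(z)$ is the finite union of the sets $T_n(x)$ with $p_n(x)=z$.
\item[\textnormal{(iii)}] The sets $T_0(z)-z$ are bounded and contain a ball of positive radius, both uniformly in $y$ and $z$.
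\item[\textnormal{(iv)}] $T_0(0)$ is a Hausdorff-continuous function on $\{y\in Y:0\in\La_0(y)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For the interval rule, these statements are immediate from (H1), (H2) and Eq.~\eqref{eq:dense}. Consider the general rule. By Eq.~\eqref{eq:anc}, $T_n(z)\subset z+Q^nB(D)$. So the sets $T_n(z)$ are compact and locally finite, and they cover $\R^d$ because $\La_{-\infty}$ is dense. Claim (ii) follows from the definition and Eq.~\eqref{eq:step}.

Let $V_n(z)$ be the union of the open sets $x+Q^mU$ with $m\leq n$, $x\in\La_m$ and $\hat p_n(x)=z$. By Lemma~\ref{lem:core},
\[
V_n(z)\cap\La_{-\infty}=\{x\in\La_{-\infty}:\hat p_n(x)=z\}.
\]
Since $\La_{-\infty}$ is dense, the open sets $V_n(z)$, for $z\in\La_n$, are pairwise disjoint and have closures $T_n(z)$. This proves (iii), and it proves (i) apart from the statement on boundaries.

The boundaries lie in the closed set $F=\R^d\setminus\bigcup_zV_n(z)$. For $m\leq n$, the sets $x+Q^mU$ with $x\in\La_m$ avoid $F$, and they are disjoint by (H1). The sets $x+Q^mB(R)$ cover $\R^d$, and their diameter tends to $0$ as $m\to-\infty$. Comparing volumes, we find that every ball $B$ satisfies
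\[
\vol(F\cap B)\leq\Bigl(1-\frac{\vol U}{\vol B(R)}\Bigr)\vol B .
\]
By the Lebesgue density theorem, $\vol F=0$.

For (iv), the finite set $\{x\in\La_{-k}:\hat p_0(x)=0\}$ depends continuously on $y$, by (H1) and Eq.~\eqref{eq:cont}. By Eq.~\eqref{eq:anc}, its Hausdorff distance from $T_0(0)$ is at most $Dq^k$. So $T_0(0)$ is a uniform limit of continuous functions.
\end{proof}

\subsection{The minimal set}

\begin{prop}\label{prop:dyn}
The system $(Y,\R^d)$ has a unique invariant probability measure $\mu$, and the projection $(Y,\mu)\to(G,\nu)$ is a measure-theoretic isomorphism. The support $Y_*$ of $\mu$ is minimal, satisfies $QY_*=Y_*$, and contains a fixed point of $Q$.
\end{prop}

\begin{proof}
An invariant probability measure $\mu$ exists by compactness, and it projects to $\nu$. For $v\in\Z^d$, consider the Borel set of those $y$ for which $\La_\infty(y)$ meets $v+[0,1)^d$. These sets are disjoint translates of one another, so they have measure zero. Hence $\mu$ is carried by the Borel set $Y_0$ of elements that lie over $G_0$ and have $\La_\infty=\varnothing$. By Lemma~\ref{lem:Y}, the projection is injective on $Y_0$. By the Lusin--Souslin theorem, it is a Borel isomorphism from $Y_0$ onto a Borel subset of $G$. This determines $\mu$ and gives the isomorphism.

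Every non-empty closed invariant subset of $Y$ carries an invariant probability measure, and so it contains $Y_*$. Thus $Y_*$ is minimal. The image of $\mu$ under $Q$ is invariant and hence equals $\mu$, so $QY_*=Y_*$.

As $G$ is minimal, some $y\in Y_*$ lies over $0$. We claim that $y$ can be chosen with $\La_\infty(y)\subset\{0\}$. Suppose that $\La_\infty(y)=\{z\}$ with $z\neq0$. Let $y'\in Y_*$ be a limit point of $Q^jy$ as $j\to\infty$. It lies over $0$ as well. For fixed $k$ we have $|Q^jz|_k\to\infty$, and we know that $\varphi_k(0)\geq\delta$. By Eq.~\eqref{eq:phi}, the set $\La_k(Q^jy)$ avoids the open set $\{x:|x|_k<\delta\}$ for large $j$. So $\La_k(y')$ avoids it too. These open sets exhaust $\R^d$ as $k\to\infty$. Hence $\La_\infty(y')=\varnothing$, which proves the claim.

Now $y$ and $Qy$ both lie over $0\in G_0$ and have the same set $\La_\infty\subset\{0\}$. Lemma~\ref{lem:Y} gives $Qy=y$.
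\end{proof}

\subsection{The alphabet and the substitution}

Our alphabet is the compact set $\A=\{a\in Y_*:0\in\La_0(a)\}$. For $a\in\A$, let $T(a)$ be the set $T_0(0)$ of $a$. Since $0\in\La_1(Qa)$, we can define
\begin{equation}\label{eq:rho}
\varrho(a)=\{(Qa-x,\,x):x\in\La_0(Qa),\ p_0(x)=0\},
\end{equation}
where $p_0$ is the parent map of $Qa$.

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:main}} and Corollary~\textnormal{\ref{cor:delone}}]
The set $QT(a)$ is the set $T_1(0)$ of $Qa$. So Proposition~\ref{prop:tiles} gives the geometric conditions in Definition~\ref{def:tilesub}. By (H1) and Eq.~\eqref{eq:cont}, the set $\varrho(a)$ has locally constant cardinality and depends continuously on $a$. The alphabet is infinite, because $\iota$ is injective and hence the letters $y-x$, for $x\in\La_0(y)$, are distinct for any $y\in Y_*$.

To $y\in Y_*$ we assign the tiling
\[
\Theta(y)=\{(y-x,\,x):x\in\La_0(y)\}.
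\]
The map $\Theta$ is continuous and injective, and it commutes with translations. By Eq.~\eqref{eq:rho}, the tile $(y-x,x)$ is substituted by the tiles $(Qy-x',x')$ with $x'\in\La_0(Qy)$ and $p_0(x')=Qx$. Therefore
\begin{equation}\label{eq:conj}
\varrho(\Theta(y))=\Theta(Qy).
\end{equation}
In particular, $\varrho^n(a)\subset\Theta(Q^na)$.

By Proposition~\ref{prop:tiles}(iii), the support $Q^nT(a)$ of $\varrho^n(a)$ contains a ball whose radius tends to infinity with $n$, uniformly in $a$. By minimality, the visits of an orbit to a non-empty open set $W\subset Y_*$ are relatively dense, uniformly over all orbits. These two facts give the following statement.
\begin{enumerate}
\item[$(*)$] Given $W$ and $\tau>0$, there is $n$ such that, for every $a\in\A$, some $t\in\R^d$ satisfies $Q^na-t\in W$, and all tiles of $\Theta(Q^na-t)$ with control point in $B(\tau)$ belong to $\varrho^n(a)-t$.
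\end{enumerate}
Let $O\subset\A$ be non-empty and open. Applying $(*)$ with $\tau=1$ to the open set
\[
W=\{y\in Y_*:y-x\in O\text{ for some }x\in\La_0(y)\text{ with }|x|<1\}
\]
shows that $\varrho$ is primitive.

Applying $(*)$ to small neighborhoods of a given $y$ and to large $\tau$ shows that $\Theta(y)\in\Omega_\varrho$. Conversely, any two tiles $(a,t)$ and $(b,v)$ of a translated supertile satisfy $a+t=b+v$ in $Y_*$. This relation passes to limits, so it holds throughout each $\T\in\Omega_\varrho$. If $y$ is the common value, then $\T\subset\Theta(y)$. Equality follows because both are tilings.

Thus $\Theta$ is a topological conjugacy from $Y_*$ onto $\Omega_\varrho$. Since $Q$ is bijective on $Y_*$, Eq.~\eqref{eq:conj} shows that $\varrho$ is recognizable. Claims (i) and (ii) follow from Proposition~\ref{prop:dyn} and the properties of $G$.

The control points of $\Theta(y)$ form the Delone set $\La_0(y)$, and $y\mapsto\La_0(y)$ is a factor map from $Y_*$ onto the hull of any of these sets. Strict ergodicity and pure point spectrum pass to factors, so Theorem~\ref{thm:BL} applies. If $Qy=y$, then $\varrho$ fixes $\Theta(y)$, and $Q\La_0(y)=\La_1(y)\subset\La_0(y)$. This proves (iii) and the corollary.

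Finally, under the interval rule, $T(a)=[0,\ell(a)]$ with $\ell$ continuous and positive. Reading $\varrho(a)$ from left to right gives a continuous map $\A\to\A^+$ with $M\ell=\lambda\ell$. The uniqueness of $\ell$ and the strict ergodicity of $X_\varrho$ follow as explained in Section~\ref{sec:alph}.
\end{proof}

\section{Quasicompact substitutions}\label{sec:qc}

\subsection{Inflation factors}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:qc}(i)}]
We choose digits as in \cite[Lem.~4.1]{FGM}. Take an integer $C\geq1$ with $\lambda^{-1}+\lambda^{-C}\leq1$. The number $1-\sum_{j\geq0}\lambda^{-jC-1}$ lies in $[0,1)$, so it has a greedy expansion in base $\lambda$. Adding back the geometric series gives a bounded sequence $\mathbf b=(b_i)_{i\geq0}$ of nonnegative integers with
\[
\sum_{i\geq0}b_i\lambda^{-i-1}=1\qquad\text{and}\qquad b_{jC}\geq1\ \text{ for all }j\geq0 .
\]
Put $[i]=(2^{-i},\sigma^i\mathbf b)$. Let $\A$ be the closure of $\{[i]:i\geq0\}$ in $[0,1]\times\{0,\dots,\max_i b_i\}^{\N_0}$. For $a=(t,\mathbf c)\in\A$, define
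\[
S(a)=(t/2,\sigma\mathbf c),\qquad\varrho(a)=[0]^{c_0}S(a),\qquad\ell(a)=\sum_{i\geq0}c_i\lambda^{-i-1}.
\]
These maps are continuous. One of $c_0,\dots,c_{C-1}$ is positive, so $\ell\geq\lambda^{-C}$. Since $\ell([0])=1$, we have $M\ell=\lambda\ell$.

The letter $[0]$ occurs in $\varrho([0])$, and hence in every $\varrho^C(a)$. So $[i]$ occurs in every $\varrho^{C+i}(a)$. The letters $[i]$ are dense, which gives primitivity. The formula $Mf(a)=c_0f([0])+f(S(a))$ writes $M$ as the sum of a rank-one operator and an operator of norm $1$. As $r(M)=\lambda>1$, the substitution is quasicompact.

Since $S(a)\neq[0]$, level-one supertiles end exactly at the letters different from $[0]$. Moreover, the word $\varrho(a)$ determines $a$. So $\varrho$ is injective on the minimal space $\Omega_\varrho$, and hence recognizable.
\end{proof}

\subsection{Weak mixing}

Let $\varrho$ have a natural length function $\ell$ with inflation factor $\lambda$, and let $\Omega_\varrho$ be uniquely ergodic with measure $\mu$. The image of $\mu$ under $\varrho$ is translation invariant, so $\varrho$ preserves $\mu$. We use the coordinates $(x,u)$ from Section~\ref{sec:alph}. For a letter $c$, let $E_c\subset\Omega_\varrho$ be the set where $x_0=c$. We write $\|t\|_\Z$ for the distance from $t$ to $\Z$.

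\begin{thm}[Pisot \cite{Pis}; see also {\cite[Ch.~I]{Sal}}]\label{thm:pisot}
If $\lambda>1$ and $\xi\neq0$ are real numbers with $\sum_{n\geq0}\|\xi\lambda^n\|_\Z^2<\infty$, then $\lambda$ is a Pisot number.
\end{thm}

The point for us is that $\lambda$ is not assumed to be algebraic.

\begin{prop}\label{prop:atom}
Suppose that $\mu(E_c)>0$ for some letter $c$. If $(\Omega_\varrho,\R)$ has an eigenvalue $\alpha\neq0$, then $\lambda$ is a Pisot number.
\end{prop}

\begin{proof}
We first find $k$ such that $c$ occurs twice in $\varrho^k(c)$. By ergodicity, almost every tiling has infinitely many tiles of type $c$. So for large $\tau$, the set $F$ of tilings with two such tiles inside $[-\tau,\tau]$ has measure greater than $1-\mu(E_c)/2$. For large $k$, the set of tilings in $E_c$ with no endpoint in $[-\tau\lambda^{-k},\tau\lambda^{-k}]$ has measure greater than $\mu(E_c)/2$, and so it meets $\varrho^{-k}F$. This gives the required $k$. Let $v\neq w$ be the left endpoints of two tiles of type $c$ in $\varrho^k(c)$.

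Let $f$ be an eigenfunction for $\alpha$. By ergodicity, we may assume that $|f|=1$. Let $\G$ be the $\sigma$-algebra generated by $x_0$ and $u$, and put
\[
f_n=\mathbb E(f\circ\varrho^n\mid\G),\qquad\varepsilon_n=\|f\circ\varrho^n-f_n\|_2^2\leq1 .
\]
The tile of $\T$ at the origin determines the tile of $\varrho^k(\T)$ at the origin. So $f_n\circ\varrho^k$ is $\G$-measurable. Since $\varrho$ preserves $\mu$, Pythagoras' theorem gives
\[
\varepsilon_n=\|f\circ\varrho^{n+k}-f_n\circ\varrho^k\|_2^2=\varepsilon_{n+k}+\|f_{n+k}-f_n\circ\varrho^k\|_2^2 .
\]
Summing over $n$, we obtain
\begin{equation}\label{eq:sum}
\sum_{n\geq0}\|f_{n+k}-f_n\circ\varrho^k\|_2^2\leq k .
\end{equation}

Next we show that $\varepsilon_n\to0$. Let $h$ be a bounded Borel function that depends only on the tiles meeting some interval $[-\tau,\tau]$. Then $h\circ\varrho^n$ is a function of $(x_0,u)$ on the $\G$-measurable set of tilings with no endpoint in $[-\tau\lambda^{-n},\tau\lambda^{-n}]$. The measure of this set tends to $1$. Hence $\limsup_n\sqrt{\varepsilon_n}\leq\|f-h\|_2$. Such functions $h$ are dense in $L^2(\mu)$, so $\varepsilon_n\to0$.

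The function $f\circ\varrho^n$ is an eigenfunction for $\alpha\lambda^n$. So it has the form $\psi_n(x)\,\e(\alpha\lambda^nu)$ almost everywhere. On $E_c$, the measure $\mu$ is a product measure in $x$ and $u$. Therefore
\[
f_n=\gamma_n\,\e(\alpha\lambda^nu)\quad\text{almost everywhere on }E_c,
\]
for a constant $\gamma_n$. From $(1-|\gamma_n|)^2\mu(E_c)\leq\varepsilon_n$, we get $|\gamma_n|\to1$.

Consider the subset of $E_c$ on which $0\leq\lambda^ku-v<\ell(c)$. It has measure $\lambda^{-k}\mu(E_c)$. The map $\varrho^k$ sends it into $E_c$ and replaces $u$ by $\lambda^ku-v$. So almost everywhere on this subset,
\[
|f_{n+k}-f_n\circ\varrho^k|=|\gamma_{n+k}-\gamma_n\,\e(-\alpha\lambda^nv)| .
\]
By Eq.~\eqref{eq:sum}, the right-hand side is square-summable in $n$. The same holds with $w$ in place of $v$. Subtracting, and using $|\gamma_n|\to1$, we find that $\sum_n\|\alpha(v-w)\lambda^n\|_\Z^2<\infty$. Theorem~\ref{thm:pisot} completes the proof.
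\end{proof}

\begin{proof}[Proof of Theorem~\textnormal{\ref{thm:qc}(ii)}]
By Theorem~\ref{thm:MRW} and Proposition~\ref{prop:atom}, it suffices to find a letter $c$ with $\mu(E_c)>0$. Fix $\T\in\Omega_\varrho$ containing a tile $(a,0)$. Put $\widetilde M=M/\lambda$, and consider the measures
\[
\omega_n=(\widetilde M^*)^n\delta_a=\lambda^{-n}\sum_{(b,t)\in\varrho^n(a)}\delta_b
\]
on $\A$. They satisfy $\int\ell\,\mathrm d\omega_n=\ell(a)$, so they are bounded in total variation.

Let $\|\widetilde M^k-K\|=\theta<1$ with $K$ compact. Then $\widetilde M^{kj}=K_j+(\widetilde M^k-K)^j$ with $K_j$ compact. So for $n\geq kj$, the measure $\omega_n$ lies within distance $\theta^j\sup_m\|\omega_m\|$ of the relatively compact set $\{K_j^*\omega_m:m\geq0\}$. Hence $\{\omega_n:n\geq 0\}$ is totally bounded, and a subsequence converges in total variation. Its limit is purely atomic and non-zero. Let $c$ be an atom of the limit.

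For some $\beta>0$ and infinitely many $n$, the supertile $\varrho^n(a)$ has at least $\beta\lambda^n$ tiles of type $c$. By unique ergodicity, the uniform measures on the orbit segments $\{\varrho^n(\T)-t:0\leq t\leq\lambda^n\ell(a)\}$ converge weakly to $\mu$. Infinitely many of them give mass at least $\beta\ell(c)/\ell(a)$ to the closed set of tilings in which a closed tile of type $c$ contains the origin. So this set has positive $\mu$-measure. It differs from $E_c$ by a null set.
\end{proof}

\subsection{The family of Frettl\"oh, Garber and Ma\~nibo}

Let $\ab=(a_i)_{i\geq0}$ be a bounded sequence of nonnegative integers with $a_0\neq0$ and bounded runs of zeros. The substitution $\varrho_\ab$ of \cite{FGM} is the continuous extension of
\[
[0]\mapsto[0]^{a_0}[1],\qquad[i]\mapsto[0]^{a_i}[i-1][i+1]\quad(i\geq1)
\]
to a metrizable compactification of $\N_0$. It is primitive, recognizable and quasicompact \cite[Thm.~3.5]{FGM}. Its inflation factor is $\lambda=\kappa+1/\kappa$ for some $\kappa\in(0,1)$, and the letter $[i]$ has frequency $(1-\kappa)\kappa^i$ \cite[Props.~4.3 and 4.6]{FGM}. So the sets $E_{[i]}$ have total measure $1$, and $\mu(E_{[i]})=O(\kappa^i)$.

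\begin{proof}[Proof of Corollary~\textnormal{\ref{cor:FGM}}]
If $\lambda$ is not a Pisot number, Theorem~\ref{thm:qc}(ii) applies. Let $\lambda$ be a Pisot number, and let $\theta\in(0,1)$ bound the moduli of its other conjugates. Normalize the lengths $\ell_i=\ell([i])$ by $\ell_0=1$. Then $\ell_1=\lambda-a_0$ and $\ell_{i+1}=\lambda\ell_i-\ell_{i-1}-a_i$. It follows that the total length $w$ of any prefix of $\varrho_\ab([i])$ lies in $\Z[\lambda]$, and that its conjugates grow at most exponentially in $i$. The trace of $\lambda^nw$ is an integer. Hence there is a constant $H>1$ with
\[
\|\lambda^nw\|_\Z\leq\min\{1,H^{i+1}\theta^n\}.
\]
The sum of the right-hand side over $n\geq0$ is $O(i+1)$.

Let $u_n=\lambda^n\,u\circ\varrho_\ab^{-n}$ be the position of the origin in its level-$n$ supertile. If $\varrho_\ab^{-n-1}(\T)\in E_{[i]}$, then $u_{n+1}(\T)-u_n(\T)=\lambda^nw$ with $w$ as above. Since $\varrho_\ab$ preserves $\mu$,
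\[
\sum_{n\geq0}\int\|u_{n+1}-u_n\|_\Z\,\mathrm d\mu\leq\sum_{i\geq0}\mu(E_{[i]})\,O(i+1)<\infty .
\]
So $\e(u_n)$ converges almost everywhere to a function $f$ of modulus $1$. For fixed $t$, we have $u_n(\T-t)=u_n(\T)+t$ outside a set of measure $O(|t|\lambda^{-n})$. Thus $f$ is an eigenfunction with eigenvalue $1$.
\end{proof}

\section{A pure point example with transcendental inflation factor}\label{sec:ex}

For transcendental $\lambda$, no generic choices are needed in the construction.

\begin{thm}\label{thm:example}
Let $\lambda>1$ be transcendental, and let $r$ be rational with $0<r<\frac12(1-\lambda^{-1})^2$. There is a Delone set $\La\subset\R$, disjoint from $(-\frac12,\frac12)$, such that
\begin{equation}\label{eq:example}
\La=\lambda\La\cup\{x\in\Z+\tfrac12:\dist(x,\lambda\La)>r\},
\end{equation}
and such that $\La$ is the set of endpoints of a fixed tiling as in Theorem~\textnormal{\ref{thm:main}}. In particular, $\La$ is pure point diffractive and has a strictly ergodic hull.
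\end{thm}

\begin{proof}
Here $\delta=\frac12$ and $q=\Delta^{-1}=\lambda^{-1}$, so Eq.~\eqref{eq:small} holds. The powers of $\lambda$ are linearly independent over $\mathbb Q$. Since $r$ is rational and $0<r<\frac12$, this gives (R2) for $g=0$. For every $g$, it also gives (R2) for pairs of points in the same $L_m(g)$. By Kronecker's theorem, $G$ is the full product of the circles $\R/\lambda^n\Z$. So the coordinates $g_n$ are independent and uniform, and all other pairs satisfy (R2) almost surely. Thus $r$ is an admissible parameter.

The function $\varphi_k$ depends only on the $g_m$ with $m\geq k$. By Eq.~\eqref{eq:prob} and independence, the conditions
\[
\varphi_k(g)\geq s,\qquad g_n\in[-1/k,1/k]+\lambda^n\Z\ \text{ for }|n|<k
\]
hold together on a set of positive measure. Choose $y^k\in Y_*$ over such a $g$, with $\La_\infty(y^k)=\varnothing$. Let $y$ be a limit point as $k\to\infty$. It lies over $0$. For fixed $n$ and $k>|n|$, every point of $\La_n(y^k)$ has absolute value at least $\min\{\lambda^n/2-1/k,\ s\lambda^k\}$. So $\La_n(y)$ avoids $(-\lambda^n/2,\lambda^n/2)$, and $\La_\infty(y)=\varnothing$. By Lemma~\ref{lem:Y}, $y$ is fixed by $Q=\lambda$. For $\La=\La_0(y)$, conditions (H1)--(H3) and (R2) give Eq.~\eqref{eq:example}.
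\end{proof}

Eq.~\eqref{eq:example} lets one compute $\La$ outward from the origin. For $\lambda=\pi/2$ and $r=1/20$, the points in $[0,6]$ are
\[
\frac12,\ \frac\pi4,\ \frac{\pi^2}8,\ \frac32,\ \frac{\pi^3}{16},\ \frac{3\pi}4,\ \frac52,\ \frac{\pi^4}{32},\ \frac72,\ \frac{3\pi^2}8,\ \frac{5\pi}4,\ \frac92,\ \frac{\pi^5}{64},\ \frac{7\pi}4,\ \frac{3\pi^3}{16}.
\]
The first positive half-integer to be left out is $11/2$, which is too close to $7\pi/4=5.4977\ldots$. The tiling flow has eigenvalue group $\Z[\pi/2,2/\pi]$.

\section{Concluding remarks}\label{sec:remarks}

Large alphabets are unavoidable in the interval case of Theorem~\ref{thm:main}. If $\lambda$ is not a Pisot number, Proposition~\ref{prop:atom} shows that a uniquely ergodic tiling flow with a non-trivial eigenvalue gives frequency zero to every letter. Its alphabet is therefore uncountable.

For $d\geq2$, our tiles need not be connected, and their boundaries may be fractal. We do not know which expansive maps can be realized by a compact family of polytopes.

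All spectral statements above concern the translation action on tilings. We have not determined the spectrum of the subshifts $(X_\varrho,\sigma)$, either for the substitutions of Section~\ref{sec:subs} or for $\varrho_\ab$. For Pisot $\lambda$, we also leave open for which sequences $\ab$ the eigenfunction in the proof of Corollary~\ref{cor:FGM} can be chosen continuous.

\end{document}
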